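# Bounds on the $e\mu$ non-standard interaction of neutrinos from the zenith distribution of IceCube TeV data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-standard neutrino interaction with parameter $\epsilon_{e\mu}$ would make the flux of TeV atmospheric muon neutrinos oscillate with zenith angle, with an amplitude independent of energy. We show that the goodness of fit published by IceCube for 305,735 up-going tracks already limits this effect. Under stated assumptions on the detector response and the smoothness of systematic errors, we find $|\epsilon_{e\mu}|<0.10$ at 90% C.L. and $|\epsilon_{e\mu}|<0.12$ at 99% C.L., for any complex phase and either mass ordering. The strongest earlier single-parameter bound known to us is $0.12$ at 90% C.L.

## 1 Introduction

Neutrino masses call for new physics, which may also give neutrinos new couplings to matter. We consider the neutral current non-standard interactions (NSI) [1]

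$$
{\cal L}=-2\sqrt2G_F\sum_{f,P}\epsilon^{fP}_{\alpha\beta}\,(\bar\nu_\alpha\gamma^\mu P_L\nu_\beta)(\bar f\gamma_\mu Pf),\tag{1}
$$

where $f=e,u,d$ and $P=P_L,P_R$. In the Earth they lead to the Hamiltonian

$$
H=\frac{U\,{\rm diag}(0,\Delta m^2_{21},\Delta m^2_{31})\,U^\dagger}{2E}+V_e\,\epsilon^m,\qquad
\epsilon^m_{\alpha\beta}=\delta_{\alpha e}\delta_{\beta e}+\epsilon_{\alpha\beta}.\tag{2}
$$

Here $V_e=\sqrt2G_FN_e$ and $\epsilon_{\alpha\beta}=\sum_{f,P}\epsilon^{fP}_{\alpha\beta}N_f/N_e$. We allow complex values and quote all bounds in this normalization.

Atmospheric neutrinos are a sensitive probe of these parameters. From three years of DeepCore data, Demidov [2] obtained $-0.21<\epsilon_{e\mu}<0.20$ for normal ordering and $-0.16<\epsilon_{e\mu}<0.20$ for inverted ordering at 90% C.L. He also pointed out that the effect of $\epsilon_{e\mu}$ persists at high energy, so that high energy data should improve the bound.

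Later low energy analyses gave $|\epsilon_{e\mu}|\le0.146$ (IceCube [3]), $0.17$ (KM3NeT/ORCA [4], rescaled from the $d$-quark normalization) and $0.12$ (7.5 years of DeepCore data, normal ordering [5]). The dedicated searches at TeV energies [6–8] concerned the $\mu\tau$ sector, while the global fit [9] includes one year of TeV data.

Here we follow the suggestion of Ref. [2] using the eight-year TeV sample [10]. That NSI give energy-independent flavor conversion at high energy is well known [11,12]. Our contribution is to turn a published goodness of fit into an observed limit on this conversion, without access to the fit itself. The result is a reinterpretation, conditional on three assumptions listed below. We use no simulation, and every number follows from the formulas and Table 1.

Section 2 derives the signal and the statistical bound. Section 3 gives the limits and their dependence on the assumptions, and Section 4 concludes.

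## 2 Description of the analysis

The sample [10] contains 305,735 tracks with reconstructed energies from 500 GeV to 10 TeV. It is divided into 13 energy bins and 20 equal bins of $c=-\cos\theta_z\in[0,1]$, and the resolution in $c$ is at most $0.015$.

In Ref. [13] IceCube fitted this sample with 18 nuisance parameters and three sterile neutrino parameters. From 2000 pseudo-experiments it found that the one-dimensional zenith distribution agrees with the best fit with

$$p=0.39.\tag{3}$$

A Pearson $\chi^2$ test of the same distribution, against the best fit of a model with an unstable sterile neutrino, gave $p=0.43$ [14].

**Signal.** We first drop the vacuum term in (2) and estimate its effect below. The evolution operator is then independent of energy:

$$S=e^{-i\varphi\,\epsilon^m},\qquad \varphi(c)=\int V_e\,dx .$$

As in Ref. [2], we neglect the effect of NSI on cross sections. Absorption and neutral current regeneration are then flavor blind, and the density matrix obeys

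$$\partial_x\varrho(E)=-i[V_e\epsilon^m,\varrho(E)]-\Gamma(E)\varrho(E)+\int dE'\,G(E',E)\varrho(E')$$

with scalar $\Gamma$ and $G$. The substitution $\varrho=S\tilde\varrho S^\dagger$ removes the commutator. Thus NSI only rotate the flavor of the attenuated flux.

If only $\epsilon_{e\mu}$ is non-zero, diagonalizing the $e\mu$ block gives, for neutrinos and antineutrinos alike,

$$
1-P_{\mu\mu}=P_{e\mu}=a\,(1-\cos\omega\varphi),\qquad
a=\frac{2|\epsilon_{e\mu}|^2}{1+4|\epsilon_{e\mu}|^2},\qquad
\omega=\sqrt{1+4|\epsilon_{e\mu}|^2}.\tag{4}
$$

For $|\epsilon_{e\mu}|=0.146$ the deficit reaches 8%. Ref. [8] reports less than 0.2% for parameters outside the $\mu\tau$ sector at their limits. That figure is incompatible with (4) in the normalization (2), and we have not traced the difference.

The relative deficit of tracks in zenith bin $i$ is

$$s_i=(1-r)\,a\,\big(1-\langle\cos\omega\varphi\rangle_i\big),\tag{5}$$

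where $r$ is the ratio of the $\nu_e$ and $\nu_\mu$ fluxes. We take $r=0.1$, at the upper end of the range quoted in Ref. [13].

We use only the fourteen bins with $0.1<c<0.8$. This removes the horizon and the core, where the fitted sterile signal and the systematic errors vary fastest.

To compute $\varphi$ we approximate PREM [15] by five shells in $y=1-R^2/R_\oplus^2$, with $R$ the radius. The density jumps by $\delta\rho_k$ (in g/cm$^3$) at $y_k$, where

$$(y_k,\delta\rho_k)=(0,\,2.5),\ (0.0076,\,0.87),\ (0.0679,\,0.12),\ (0.1216,\,0.39),\ (0.1993,\,0.50).$$

In the last shell it also grows linearly, with $d\rho/dy=2.28$. Along a chord $y=c^2-\ell^2$, where $\ell R_\oplus$ is the distance from the midpoint. For an electron fraction $0.496$ this gives

$$
\varphi(c)=1.22\Big[2\sum_k\delta\rho_k\,(c^2-y_k)_+^{1/2}+3.04\,(c^2-0.1993)_+^{3/2}\Big].\tag{6}
$$

We model the phase of the events in bin $i$ as having mean $\varphi_i=\varphi(c_i)$ and variance $v_i=\varphi_i'^{\,2}(0.05^2/12+0.015^2)$. The slope $\varphi_i'$ is a central difference, with $\varphi(0.075)=0.46$ and $\varphi(0.825)=9.80$ at the ends.

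| $c_i$ | $w_i$ | $\varphi_i$ | $v_i$ | $\cos\varphi_i$ | $\cos1.05\varphi_i$ | $\cos1.1\varphi_i$ |
|---|---|---|---|---|---|---|
| 0.125 | 8 | 0.95 | 0.037 | 0.582 | 0.542 | 0.502 |
| 0.175 | 3 | 1.39 | 0.032 | 0.180 | 0.111 | 0.042 |
| 0.225 | −2 | 1.81 | 0.033 | −0.237 | −0.324 | −0.408 |
| 0.275 | −7 | 2.26 | 0.034 | −0.636 | −0.719 | −0.793 |
| 0.325 | −9 | 2.70 | 0.044 | −0.904 | −0.953 | −0.985 |
| 0.375 | −7 | 3.27 | 0.053 | −0.992 | −0.958 | −0.898 |
| 0.425 | −4 | 3.81 | 0.069 | −0.785 | −0.653 | −0.498 |
| 0.475 | 4 | 4.53 | 0.086 | −0.181 | 0.044 | 0.267 |
| 0.525 | 7 | 5.22 | 0.084 | 0.486 | 0.695 | 0.857 |
| 0.575 | 9 | 5.92 | 0.086 | 0.935 | 0.998 | 0.974 |
| 0.625 | 7 | 6.63 | 0.091 | 0.940 | 0.779 | 0.532 |
| 0.675 | 2 | 7.37 | 0.099 | 0.465 | 0.115 | −0.250 |
| 0.725 | −3 | 8.14 | 0.108 | −0.282 | −0.639 | −0.891 |
| 0.775 | −8 | 8.95 | 0.119 | −0.889 | −1.000 | −0.913 |

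*Table 1: Weights, phases and phase variances of the bins used.*

The signal completes more than one oscillation in this window, which distinguishes it from smooth systematic errors. To isolate it we use the weights $w_i$ of Table 1, with $w_i=0$ in the other six bins. They satisfy

$$\sum w_i=\sum w_ic_i=\sum w_ic_i^2=0,\qquad \sum|w_i|=80,\qquad\sum w_i^2=544 .$$

Taylor's formula gives $|\langle\cos\omega\varphi\rangle_i-\cos\omega\varphi_i|\le\omega^2v_i/2$, and $\sum|w_i|v_i<5.6$. Therefore

$$K(\omega)\equiv\sum w_i\langle\cos\omega\varphi\rangle_i\ \ge\ K_0(\omega)\equiv\sum w_i\cos\omega\varphi_i-2.8\,\omega^2 .$$

Table 1 gives $K_0=52.10,\ 54.78,\ 53.30$ at $\omega=1,\ 1.05,\ 1.1$. Also $|K_0''|\le\sum|w_i|\varphi_i^2+5.6<2110$. At distance $t$ from the left end of either subinterval, $K_0$ is thus at least its chord minus $1055\,t(0.05-t)$.

On the first subinterval the chord has slope $53.6>1055\times0.05$, so $K_0\ge52.10$. On the second, $K_0\ge53.30-0.66$. Hence

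$$K(\omega)\ge52\qquad\text{for }1\le\omega\le1.1.\tag{7}$$

**Assumptions.** Let $m_i$ be IceCube's fitted prediction and $\mu_i$ the true expected number of events. Besides the response model (5) and (6), we assume the following.

**(A1)** Within the window, each fit parameter changes the zenith distribution by a relative amount quadratic in $c$. The true expectation is
$$\mu_i=m_i\,[\,q(c_i)+g_i-s_i\,],$$
where $q$ is an arbitrary quadratic and the remainder obeys $|\sum w_ig_i|\le\Delta=0.16$.

**(A2)** The bins contain enough events that $\sigma_w^2\equiv\sum w_i^2/m_i\le544/n_{\rm eff}$, with $n_{\rm eff}=1.3\times10^4$. Thus $\sigma_w\le0.2046$.

**(A3)** The value (3) refers to the $\chi^2$ of the twenty zenith bins, with the pseudo-experiments fitted in the same way as the data. The fit can be treated as linear and the counts as Gaussian.

The allowance $\Delta$ covers any remainder with $|g_i|\le0.2\%$. It covers much larger smooth distortions as well. For $g\propto1/(c+0.2)$, $\varphi$ and $\varphi^2$, the ratio of $|\sum w_ig_i|$ to the variation of $g$ across the window is $1.9$, $0.4$ and $0.8$, respectively. These shapes represent errors in the meson decay flux, in absorption, and in slow $\nu_\mu\to\nu_\tau$ conversion.

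We arrive at $\Delta=0.16$ by adding three estimates linearly.

- A 5% distortion of the first shape contributes $0.10$. We count here also what remains of the fitted sterile oscillations, which for $\Delta m^2$ of a few eV$^2$ are mostly averaged at $c>0.1$.
- A 2% distortion of the second or third shape contributes at most $0.02$.
- The vacuum term contributes about $0.04$. Its leading effect is proportional to $c^2$ and drops out. Its interference with NSI shifts $\epsilon_{e\mu}$ by up to $1.2\times10^{-3}\,({\rm TeV}/E)$ and $\omega$ by $5\times10^{-3}\,({\rm TeV}/E)$, with opposite signs for $\nu$ and $\bar\nu$. We take $\langle1/E\rangle\lesssim2\ {\rm TeV}^{-1}$ and a $\nu:\bar\nu$ event ratio of at most $3:1$.

The mass ordering and all CP phases enter only through the last item.

For (A2), consider the usual shape of the meson decay flux, $m(c)\propto1/(c+c_0)$, normalized to the observed total. Since $w_i^2$ is symmetric about $c=0.45$,

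$$n_{\rm eff}=\frac{15287}{(0.45+c_0)\ln(1+1/c_0)} .$$

This exceeds $1.3\times10^4$ for $c_0\ge0.2$, that is, for horizontal-to-vertical ratios up to six.

**From the $p$-value to a limit.** Let $z$ be the vector of the 260 standardized counts. Let $A$ be the matrix of derivatives of the standardized prediction, and $C$ the prior covariance. Up to a constant, the residuals after the fit are $(1-M)z$, where

$$M=A(A^TA+C^{-1})^{-1}A^T,\qquad0\le M\le1 .$$

Summing over energy is a linear map $J$ with entries $\sqrt{m_{ij}/m_i}$, so that $JJ^T=1$. The twenty zenith residuals therefore form a Gaussian vector $Y$ with covariance $\Sigma=J(1-M)^2J^T\le1$. The test statistic is $T=|Y|^2$.

Define the unit vector $u_i=w_i/(\sigma_w\sqrt{m_i})$. By (A1), $u^TJA=0$. Hence $\Sigma u=u$, and the fit does not change $u\cdot Y$. Equations (5) and (7) then give

$$
u\cdot\langle Y\rangle=\frac{\sum w_i(g_i-s_i)}{\sigma_w}\ \ge\ \frac{52\,(1-r)\,a-\Delta}{\sigma_w}\equiv\sqrt\Lambda,\tag{8}
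$$

whenever the last numerator is positive.

We do not know the other eigenvalues of $\Sigma$, but they are not needed. Let $t$ be the value that $T$ exceeds with probability $p$ when $\langle Y\rangle=0$. We claim that in the presence of the signal

$${\rm Prob}(T\le t)\le F_{20}\big(t_p;\Lambda\big).\tag{9}$$

Here $F_n(\cdot\,;\Lambda)$ is the noncentral $\chi^2$ distribution function, and $t_p$ is the upper $p$-quantile of the central $\chi^2_{20}$. For eigenvalues equal to 0 or 1, this is the known monotonicity of power in the number of degrees of freedom [16]. We extend it to general eigenvalues.

*Proof of (9).* In the eigenbasis of $\Sigma$, $T$ is a sum of independent squares. Each grows stochastically with the modulus of its mean. So it suffices to treat

$$T=(z_1+\sqrt\Lambda)^2+Q,\qquad Q=\sum_{k=2}^{20}\alpha_kz_k^2,\qquad0\le\alpha_k\le1,$$

with independent standard normal $z_k$.

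Let $f_j$ be the density of $\chi^2_{1+2j}+Q$, and put $h_j(x)=e^{x/2}f_j(x)$. Convolution with $\chi^2_2$ gives $h_{j+1}(x)=\frac12\int_0^xh_j$. In particular,

$$h_1(x)\propto\int_{z_1^2+Q\le x}\exp\Big[-\frac12\sum_{k\ge2}(1-\alpha_k)z_k^2\Big]\,d^{20}z .$$

Prékopa's theorem [17] states that marginals of log-concave functions are log-concave. The domain above is convex in $(z,x)$, so $h_1$ is log-concave, and so are its iterated integrals $h_j$. Hence $h_{j+1}/h_j=h_{j+1}/(2h'_{j+1})$ is non-decreasing for every $j\ge0$.

The density of $T$ is a Poisson mixture of the $f_j$, so its ratio to $f_0$ is non-decreasing. By the Neyman–Pearson lemma, rejecting when $T>t$ is most powerful among randomized tests of size $p$ based on $T$.

Next, the identity

$$\Big(\frac{1+2\alpha s}{1+2s}\Big)^{1/2}=\exp\Big[-\int_0^\infty(1-e^{-sx})\,\frac{e^{-x/2}-e^{-x/(2\alpha)}}{2x}\,dx\Big]$$

shows that its left side is the Laplace transform of a non-negative random variable when $0\le\alpha\le1$. Thus there is an independent $W\ge0$ with $Q+W\sim\chi^2_{19}$.

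Rejecting when $T+W>t_p$ is a randomized test of size $p$ with power $1-F_{20}(t_p;\Lambda)$. The power of the test $T>t$ is at least as large, which is (9). ∎

To cover the sampling error of (3), we lower $p$ to $0.34$, which corresponds to $t_p=22$. With $N$ a Poisson variable of mean 11,

$$F_{2n}(22;\Lambda)=\sum_{j\ge0}e^{-\Lambda/2}\frac{(\Lambda/2)^j}{j!}\,{\rm Prob}(N\ge n+j).$$

This gives

$$F_{20}(22;14)=0.097,\qquad F_{20}(22;26)=0.0093,\qquad F_{10}(22;26)=0.091.\tag{10}$$

A model with $\Lambda\ge14$ would therefore give a fit as good as the observed one in fewer than 10% of experiments. For $\Lambda\ge26$ the fraction is below 1%.

## 3 Results

Combining (8)–(10), the amplitude of a signal with $1\le\omega\le1.1$ must satisfy

$$a<\frac{\sqrt\Lambda\,\sigma_w+\Delta}{52\,(1-r)}=\begin{cases}0.0198,&90\%\ \text{C.L.}\ (\Lambda=14),\\[2pt]0.0257,&99\%\ \text{C.L.}\ (\Lambda=26).\end{cases}\tag{11}$$

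We begin with a single non-zero parameter. Equation (4) gives $|\epsilon_{e\mu}|^2=a/(2-4a)$, so the two limits are $0.101$ and $0.116$. To two digits,

$$|\epsilon_{e\mu}|<0.10\quad(90\%\ \text{C.L.}),\qquad|\epsilon_{e\mu}|<0.12\quad(99\%\ \text{C.L.}).\tag{12}$$

These hold for any phase of $\epsilon_{e\mu}$, any $\delta_{CP}$ and both mass orderings. The condition $\omega\le1.1$ means that our exclusion extends up to $|\epsilon_{e\mu}|=0.229$. Larger values are already excluded by Refs. [2,3,5].

The 90% C.L. bound is half the normal ordering bound of Ref. [2] and is stronger than those of Refs. [3–5]. The best of these, $|\epsilon_{e\mu}|=0.12$ at 90% C.L., is here excluded at 99% C.L. Our data are also distinct from the low energy samples used there.

The global fit [9] takes all NSI parameters free but real, and finds an asymmetric 90% C.L. range of approximately $-0.12<\epsilon_{e\mu}<0.01$. Our bound is tighter at its negative end and weaker at its positive end. Since the hypotheses differ, neither result implies the other.

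Now we let $\epsilon_{e\tau}$ vary as well. Low energy data constrain NSI least when $\epsilon^m$ has two equal eigenvalues [18,19], and single-parameter bounds do not apply there. Consider

$$\epsilon^m=\xi\xi^\dagger,\qquad\xi=(1,\ \epsilon_{e\mu}^*,\ \epsilon_{e\tau}^*)^T .$$

For $\epsilon_{e\mu}=0$ this is the parabola $\epsilon_{\tau\tau}=|\epsilon_{e\tau}|^2$ seen in Ref. [2]. The evolution operator is $S=1+(e^{-i\omega\varphi}-1)\xi\xi^\dagger/\omega$. So $1-P_{\mu\mu}$ again has the form $a(1-\cos\omega\varphi)$, now with

$$\omega=1+|\epsilon_{e\mu}|^2+|\epsilon_{e\tau}|^2,\qquad a=2b(1-b),\qquad b=|\epsilon_{e\mu}|^2/\omega .$$

Both $P_{e\mu}$ and $P_{\mu\tau}$ are constant fractions of $1-P_{\mu\mu}$, and the two fractions sum to one. We take a $\nu_\tau$ to yield at most a tenth as many tracks as a $\nu_\mu$, in view of the 17% branching ratio and the softer muon. Then (5) holds with $r\le0.1$, and (11) gives $b<0.010$. Thus

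$$|\epsilon_{e\mu}|<0.105\quad(90\%\ \text{C.L.})\qquad\text{for }|\epsilon_{e\mu}|^2+|\epsilon_{e\tau}|^2\le0.1,\tag{13}$$

with arbitrary phases. The bound is almost unchanged along this direction up to $|\epsilon_{e\tau}|\simeq0.3$.

Finally, Table 2 shows how the single-parameter bound responds when one assumption at a time is changed.

| Change | 90% C.L. bound on $\lvert\epsilon_{e\mu}\rvert$ |
|---|---|
| None | 0.101 |
| No remainder, $\Delta=0$ | 0.092 |
| Doubled remainder, $\Delta=0.32$ | 0.110 |
| Fewer events, $n_{\rm eff}=10^4$ | 0.107 |
| Each $\varphi_i$ shifted by up to $0.05$ | 0.106 |
| Pseudo-experiments not refitted | 0.116 |

*Table 2: Dependence of the bound on the assumptions.*

The shifts of $\varphi_i$ represent errors in the Earth model. They lower $K$ by at most $1.1\times0.05\times80=4.4$.

The last row drops the calibration assumed in (A3). With or without refitting, $T$ in the pseudo-experiments is stochastically at most $\chi^2_{20}$, so the observed $T$ is below 22. The Pearson test of Ref. [14] implies the same for the fit made there. By (A1), the fit leaves eleven orthonormal combinations of the fourteen residuals unchanged, including $u\cdot Y$. So $T$ is stochastically at least $\chi^2_{10}(\Lambda)$, and the last value in (10) gives $\Lambda<26$.

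Each row remains below $0.12$, though several adverse changes together could remove the improvement. A single change would do so only for $\Delta\gtrsim0.5$ or $n_{\rm eff}\lesssim6\times10^3$. The former corresponds to a 0.6% error shaped to cancel the signal in every bin, or to a 26% distortion of the form $1/(c+0.2)$.

## 4 Conclusions

At TeV energies $\epsilon_{e\mu}$ produces an oscillation in the zenith distribution of muon tracks, with a period fixed by the density of the mantle. We derived a lower bound on the part of this signal that survives an arbitrary quadratic distortion. We then proved that a calibrated goodness-of-fit probability limits such a signal without knowledge of the effective number of degrees of freedom.

Applied to IceCube's eight-year sample, this gives $|\epsilon_{e\mu}|<0.10$ at 90% C.L., compared with about $0.2$ in Ref. [2] and $0.12$ in the best later analysis. Nearly the same bound holds along the direction in which low energy data lose sensitivity.

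We have not improved the bounds on the other NSI parameters, nor marginalized over $\epsilon_{ee}$. Assumptions (A1)–(A3) are supported by the estimates above but have not been checked against IceCube's simulation. A direct fit to the binned data would test them, and should give a stronger limit because it can also use the core-crossing events.
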